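\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\title{\bf A short proof of Lempert's theorem on complex Legendre duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lempert proved that the space of K\"ahler potentials can have a local symmetry about a potential only if the corresponding K\"ahler metric is real analytic. We derive this from a formula for parallel transport and the holomorphic implicit function theorem. An independent appendix extends the result to symmetries of class $C^1$.
\end{abstract}

\section{Introduction}

Let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n$, and let
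$$
\cH=\{u\in C^\infty(X)\colon \omega_u=\omega_0+i\partial\bar\partial u>0\}.
$$
Tangent vectors to $\cH$ are smooth real functions on $X$, and Mabuchi's metric is
$$
\langle\xi,\eta\rangle_u=\int_X\xi\eta\,\omega_u^n\bigg/\int_X\omega_0^n .
$$
Its curvature is parallel \cite{M,Se,D1}, so one expects $\cH$ to have local symmetries. By a $C^k$ \emph{isometry} we mean a $C^k$ diffeomorphism $F$ of an open $\cU\subset\cH$ onto an open subset of $\cH$ whose differential $F_*$ preserves the metric. Here $C^k$ means that the iterated directional derivatives of order $\le k$ exist and are jointly continuous, as in \cite[Section 2]{L2}. An isometry is a \emph{symmetry about} $u\in\cU$ if $F(u)=u$ and $F_*=-\id$ on $T_u\cH$. After earlier work of Semmes \cite{Se}, Berndtsson, Cordero-Erausquin, Klartag, and Rubinstein \cite{BCKR} obtained symmetries from a complex Legendre transformation:

\begin{thm}
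If $\omega_u$ is real analytic, then there is a $C^\infty$ symmetry about $u$.
\end{thm}

Our purpose is to give a short proof of the converse, which is due to Lempert \cite{L1}.

\begin{thm}
If there is a $C^\infty$ symmetry about $u\in\cH$, then $\omega_u$ is real analytic.
\end{thm}

Lempert's argument goes through the homogeneous complex Monge--Amp\`ere equation. It combines a reflection principle for this equation, a refinement of Donaldson's theorem on the Dirichlet problem \cite{D2}, and the results of \cite{L3} on isometries and on analytic wave front sets. The proof below uses none of these.

The idea is as follows. At any $v$ near $u$, the differential of a symmetry is $\xi\mapsto-\xi\circ\varphi_v$, where $\varphi_v$ is a symplectic map. Write $\omega_u=i\partial\bar\partial p$ in local coordinates $z$, and choose $v$ so that locally $F(v)=u+2\operatorname{Re}\sum a_jz_j$. The conjugates of the coordinates of $\varphi_v(z)$ turn out to be holomorphic functions of $z$ and $\zeta=\partial p/\partial z+a$. When $a=0$ they equal $\bar z$. Thus $\bar z$ is a holomorphic function of $z$ and $\partial p/\partial z$, and solving for $\partial p/\partial z$ shows that it is analytic.

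The variables $(z,\zeta)$ are the holomorphic coordinates that Semmes uses on the cotangent bundle. For analytic $p$ he obtains a symmetry from the antiholomorphic reflection in the graph of $\partial p$; see \cite{Se} and \cite[Section 8.2]{BCKR}. We go in the opposite direction and recover part of that reflection from $F$. Our last step is a version of the classical fact that the fixed set of an antiholomorphic involution is real analytic.

Whether $C^1$ isometries are smooth, and whether Theorem 1.2 holds for $C^1$ symmetries, was left open in \cite{L3} and \cite{L1} respectively. The Appendix answers both questions affirmatively. It plays no part in the proof of Theorem 1.2.

\section{Parallel transport}

This section recalls two standard facts about the Levi-Civita connection of $\cH$, with proofs. For $v\in\cH$ write $\omega_v=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ in local coordinates, and define $g^{j\bar k}$ by $\sum_j g_{j\bar l}\,g^{j\bar k}=\delta_{kl}$. For complex valued $\xi,\eta$ let
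$$
B_v(\xi,\eta)=\sum_{j,k}g^{j\bar k}\xi_{z_j}\eta_{\bar z_k},\qquad\text{that is,}\qquad
B_v(\xi,\eta)\,\omega_v^n=n\,i\partial\xi\wedge\bar\partial\eta\wedge\omega_v^{n-1},
$$
where the subscripts $z_j,\bar z_k$ denote partial derivatives. We split $B_v$ into its symmetric and antisymmetric parts:
\begin{equation}\label{split}
B_v(\xi,\eta)=\Gamma_v(\xi,\eta)+\frac i2\{\xi,\eta\}_v .
\end{equation}
Then $\{\xi,\eta\}_v\,\omega_v^n=n\,d\xi\wedge d\eta\wedge\omega_v^{n-1}$. So $\{\,,\}_v$ is the Poisson bracket of $\omega_v$, and it is preserved by symplectic diffeomorphisms.

A dot will stand for $d/dt$. The covariant derivative of a vector field $\xi(t)\in C^\infty(X)$ along a curve $v(t)\in\cH$ is
$$
\nabla_t\xi=\dot\xi-\Gamma_v(\dot v,\xi).
$$
We extend $\nabla_t$ and $F_*$ complex linearly to complex valued $\xi$. The first lemma, an instance of Moser's method, goes back to \cite{M,Se,D1}.

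\begin{lem}
Let $v\colon[0,1]\to\cH$ be a smooth curve. There is a smooth family of diffeomorphisms $\alpha_t$ of $X$, with $\alpha_0=\id$, such that for every $C^1$ vector field $\xi$ along $v$
\begin{equation}\label{moser}
\frac d{dt}\big(\xi(t)\circ\alpha_t\big)=(\nabla_t\xi)\circ\alpha_t,\qquad\text{and}\qquad \alpha_t^*\omega_{v(t)}=\omega_{v(0)}.
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha_t$ be the flow of the time dependent real vector field
$$
Y=-\frac12\sum_{j,k}g^{j\bar k}\Big(\dot v_{\bar z_k}\frac\partial{\partial z_j}+\dot v_{z_j}\frac\partial{\partial\bar z_k}\Big)
$$
on the compact manifold $X$. Since $Y\xi=-\Gamma_v(\dot v,\xi)$, the first identity is the chain rule. Moreover $\iota_Y\omega_v=\frac i2(\partial\dot v-\bar\partial\dot v)$, so that $d\iota_Y\omega_v=-i\partial\bar\partial\dot v$. By Cartan's formula,
$\frac d{dt}\alpha_t^*\omega_v=\alpha_t^*(i\partial\bar\partial\dot v+d\iota_Y\omega_v)=0$.
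\end{proof}

In particular $\langle\xi,\eta\rangle_{v(t)}=\langle\xi\circ\alpha_t,\eta\circ\alpha_t\rangle_{v(0)}$, and differentiation gives
\begin{equation}\label{metric}
\frac d{dt}\langle\xi,\eta\rangle_v=\langle\nabla_t\xi,\eta\rangle_v+\langle\xi,\nabla_t\eta\rangle_v .
\end{equation}
The next lemma is proved as in finite dimensions; cf.\ \cite[Lemma 5.1]{L2}.

\begin{lem}
If $F\colon\cU\to\cH$ is a $C^\infty$ isometry and $\xi$ is a smooth vector field along a smooth curve $v$ in $\cU$, then $\nabla_tF_*\xi=F_*\nabla_t\xi$.
\end{lem}

\begin{proof}
Let $V(r,s,t)$ be a smooth map into $\cH$. As $\Gamma$ is symmetric, $\nabla_tV_s=\nabla_sV_t$, and similarly for the other pairs of variables. Hence by \eqref{metric}
$$
2\langle\nabla_tV_s,V_r\rangle=\partial_t\langle V_s,V_r\rangle+\partial_s\langle V_t,V_r\rangle-\partial_r\langle V_s,V_t\rangle .
$$
The right hand side does not change if $V$ is replaced by $F\circ V$. Take $V=v(t)+s\xi(t)+r\eta$ with $\eta\in C^\infty(X)$. At $r=s=0$ we obtain
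$$
\langle\nabla_tF_*\xi,F_*\eta\rangle=\langle\nabla_t\xi,\eta\rangle=\langle F_*\nabla_t\xi,F_*\eta\rangle .
$$
Since $F_*$ is onto, the lemma follows.
\end{proof}

\section{The differential of a symmetry}

In this section and the next, $F\colon\cU\to\cH$ is a $C^\infty$ symmetry about $u$. We shrink $\cU$ so that it is convex. The following formula for $F_*$ appears in \cite[Theorem 6.1 and Proposition 7.1]{BCKR} for the Legendre transformation, and \cite[Theorem 1.1]{L3} gives a version for arbitrary isometries. For a smooth symmetry it comes directly from parallel transport.

\begin{lem}
For each $v\in\cU$ there is a diffeomorphism $\varphi_v$ of $X$ such that
$$
\varphi_v^*\omega_v=\omega_{F(v)}\qquad\text{and}\qquad F_*\xi=-\xi\circ\varphi_v\quad\text{for all }\xi\in T_v\cH .
$$
Furthermore $\varphi_u=\id$, and $\varphi_v(x)$ is continuous in $(v,x)$.
\end{lem}

\begin{proof}
Let $\gamma(t)=u+t(v-u)$. Apply Lemma 2.1 to $\gamma$ and to $F\circ\gamma$, both of which start at $u$, and call the resulting diffeomorphisms $\alpha_t$ and $\beta_t$. Given $\xi\in T_v\cH$, the field $\eta(t)=\xi\circ\alpha_1\circ\alpha_t^{-1}$ along $\gamma$ satisfies $\nabla_t\eta=0$ by \eqref{moser}. By Lemma 2.2, $\nabla_tF_*\eta=0$, so $(F_*\eta(t))\circ\beta_t$ does not depend on $t$. Comparing $t=1$ with $t=0$, where $F_*=-\id$, we find
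$$
(F_*\xi)\circ\beta_1=-\xi\circ\alpha_1 .
$$
Since also $\alpha_1^*\omega_v=\omega_u=\beta_1^*\omega_{F(v)}$, the map $\varphi_v=\alpha_1\circ\beta_1^{-1}$ satisfies both identities. The last two claims hold because, for every smooth $\xi$, the function $\xi(\varphi_v(x))=-(F_*\xi)(x)$ is continuous in $(v,x)$ and equals $\xi(x)$ when $v=u$.
\end{proof}

The key point is that the pullback of an antiholomorphic function by $\varphi_v$ satisfies a first order equation that involves $v$ only through $F(v)$.

\begin{lem}
Suppose a smooth $\xi\colon X\to\bC$ is antiholomorphic on an open set $\Omega\subset X$. Let $v(t)$ be a smooth curve in $\cU$, $w=F\circ v$, and $f(t)=\xi\circ\varphi_{v(t)}$. Then
$$
\dot f=B_w(\dot w,f)\qquad\text{on }\varphi_{v(t)}^{-1}(\Omega).
$$
\end{lem}

\begin{proof}
Write $\varphi=\varphi_{v(t)}$. By Lemma 3.1, $f=-F_*\xi$ and $\dot w=F_*\dot v=-\dot v\circ\varphi$. Lemma 2.2, applied to the constant field $\xi$, gives $\nabla_tf=-F_*\nabla_t\xi=(\nabla_t\xi)\circ\varphi$, or
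$$
\dot f-\Gamma_w(\dot w,f)=-\Gamma_v(\xi,\dot v)\circ\varphi .
$$
Because $\varphi^*\omega_v=\omega_w$,
$$
\{\dot w,f\}_w=-\{\dot v,\xi\}_v\circ\varphi=\{\xi,\dot v\}_v\circ\varphi .
$$
Subtract $i/2$ times the second equation from the first. By \eqref{split} the result is
$$
\dot f-B_w(\dot w,f)=-B_v(\xi,\dot v)\circ\varphi .
$$
On $\Omega$ we have $\partial\xi=0$, and therefore $B_v(\xi,\dot v)=0$.
\end{proof}

\section{The proof of Theorem 1.2}

Take any point of $X$ and holomorphic coordinates $z=(z_1,\dots,z_n)$ centered there. On a small coordinate ball $\Omega$ about this point, write $\omega_u=i\partial\bar\partial p$ with $p$ smooth and real, and put $P=(p_{z_1},\dots,p_{z_n})$. The coefficients of $\omega_u$ are then $g_{j\bar k}=\partial P_j/\partial\bar z_k$, so it suffices to show that $P$ is real analytic near $0$.

Choose smooth functions $\xi_j\colon X\to\bC$ that equal $\bar z_j$ on $\Omega$. For small $a\in\bC^n$ let
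$$
w_a=u+2\operatorname{Re}\sum_ja_j\bar\xi_j,\qquad v_a=F^{-1}(w_a).
$$
On $\Omega$ the function $w_a-u=2\operatorname{Re}\sum a_jz_j$ is pluriharmonic, so $\omega_{w_a}=\omega_u$ there. Define $f=(f_1,\dots,f_n)$ by
$$
f_l(z,a)=\xi_l\big(\varphi_{v_a}(z)\big).
$$
This map is smooth, since $f_l(\cdot,a)=-F_*|_{v_a}\xi_l$. By Lemma 3.1, $f(z,0)=\bar z$, and $\varphi_{v_a}(z)\in\Omega$ for $(z,a)$ near $(0,0)$.

For such $(z,a)$ and any $b\in\bC^n$, apply Lemma 3.2 to the curve $t\mapsto v_{a+tb}$. Along this curve $\partial\dot w/\partial z_j=b_j$ on $\Omega$, and therefore
$$
\sum_j\big(b_jf_{a_j}+\bar b_jf_{\bar a_j}\big)=\sum_{j,k}b_j\,g^{j\bar k}f_{\bar z_k}.
$$
As $b$ is arbitrary, $f_{\bar a_j}=0$ and $f_{a_j}=\sum_kg^{j\bar k}f_{\bar z_k}$. Equivalently,
\begin{equation}\label{CR}
f_{\bar a_j}=0,\qquad f_{\bar z_k}-\sum_j\frac{\partial P_j}{\partial\bar z_k}\,f_{a_j}=0 .
\end{equation}
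By the chain rule, \eqref{CR} says that
$$
\Phi(z,\zeta)=f\big(z,\zeta-P(z)\big)
$$
satisfies $\Phi_{\bar\zeta_j}=0$ and $\Phi_{\bar z_k}=0$. Thus $\Phi$ is holomorphic near $(0,P(0))$. From $f(z,0)=\bar z$ we get
$$
\Phi\big(z,P(z)\big)=\bar z,\qquad
\frac{\partial\Phi_l}{\partial\zeta_j}\big(0,P(0)\big)=\frac{\partial f_l}{\partial a_j}(0,0)=g^{j\bar l}(0),
$$
and the last matrix is invertible. By the holomorphic implicit function theorem, near $(z,\zeta,\tau)=(0,P(0),0)$ the equation $\Phi(z,\zeta)=\tau$ is equivalent to $\zeta=\Psi(z,\tau)$, with $\Psi$ holomorphic. Hence $P(z)=\Psi(z,\bar z)$ near $0$, and $P$ is real analytic. \qed

\appendix
\section{Appendix: isometries of class $C^1$}

Here we show that the smoothness hypothesis in Theorem 1.2 can be relaxed.

\begin{thm}
Every $C^1$ isometry $F\colon\cU\to\cH$ is a $C^\infty$ isometry. Consequently Theorem 1.2 holds for $C^1$ symmetries.
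\end{thm}

Lempert used invariance of energy to show that $C^1$ isometries send energy minimizing curves to geodesics \cite[Corollary 6.4]{L2}. A one sided estimate lets us treat all smooth curves.

\begin{lem}
If $F$ is a $C^1$ isometry and $v\colon[0,1]\to\cU$ is smooth, then $w=F\circ v$ is $C^2$ and $\nabla_t\dot w=F_*\nabla_t\dot v$.
\end{lem}

\begin{proof}
For a $C^1$ curve $\gamma\colon[0,1]\to\cH$ let $E(\gamma)=\frac12\int_0^1\langle\dot\gamma,\dot\gamma\rangle_\gamma\,dt$. For a curve $\theta$ in $C^\infty(X)$ let $\|\theta\|=\max_t\|\theta(t)\|_{C^2(X)}$. By Stokes' theorem, for real $\xi,\eta\in C^\infty(X)$
\begin{equation}\label{stokes}
-\int_X\xi\,\Gamma_\gamma(\xi,\eta)\,\omega_\gamma^n
=\frac n2\int_X\xi^2\,i\partial\bar\partial\eta\wedge\omega_\gamma^{n-1}
=\frac n2\int_X\eta\,i\partial\bar\partial(\xi^2)\wedge\omega_\gamma^{n-1}.
\end{equation}
Expand $(\dot\gamma+\dot\theta)^2(\omega_\gamma+i\partial\bar\partial\theta)^n$ and use \eqref{stokes}. For fixed $\gamma$, and $\theta$ of class $C^1$ with $\|\theta\|$ small, this gives
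\begin{equation}\label{energy}
E(\gamma+\theta)-E(\gamma)=\int_0^1\Big(\langle\dot\gamma,\nabla_t\theta\rangle_\gamma+\frac12\langle\dot\theta,\dot\theta\rangle_{\gamma+\theta}\Big)dt+O\big(\|\theta\|^2+\|\theta\|\,\|\dot\theta\|\big).
\end{equation}

Now let $\theta(t)=\rho(t)\eta$, with $\rho\in C_c^\infty(0,1)$ and $\eta\in C^\infty(X)$, and put $\delta_\eps=F^{-1}(w+\eps\theta)-v$. This is a $C^1$ function of $(\eps,t)$ that vanishes when $\eps=0$ and when $t=0,1$. Hence, in the norm $\|\cdot\|$, we have $\delta_\eps/\eps\to F_*^{-1}\theta$ and $\dot\delta_\eps\to0$ as $\eps\to0$. Since $F$ is an isometry,
$$
E(w+\eps\theta)-E(w)=E(v+\delta_\eps)-E(v).
$$
Apply \eqref{energy} to both sides. On the right, discard the nonnegative term $\langle\dot\delta_\eps,\dot\delta_\eps\rangle$ and integrate by parts using \eqref{metric}. We obtain
$$
\eps\int_0^1\langle\dot w,\nabla_t\theta\rangle_w\,dt\ \ge\ -\int_0^1\langle\nabla_t\dot v,\delta_\eps\rangle_v\,dt+o(\eps)
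=-\eps\int_0^1\langle F_*\nabla_t\dot v,\theta\rangle_w\,dt+o(\eps).
$$
As $\eps$ can have either sign, the coefficients of $\eps$ on the two ends agree. In view of \eqref{stokes}, and since $\rho,\eta$ are arbitrary, this means that in the weak sense
\begin{equation}\label{weak}
\frac d{dt}\big(\dot w\,\omega_w^n\big)=(F_*\nabla_t\dot v)\,\omega_w^n+\frac n2\,i\partial\bar\partial(\dot w^2)\wedge\omega_w^{n-1}.
\end{equation}
The right hand side is a continuous curve in the space of smooth volume forms of any sign. So $\dot w\,\omega_w^n$ is a $C^1$ curve in that space, and dividing by the $C^1$ curve $\omega_w^n$ shows that $\dot w$ is $C^1$. Expanding both sides of \eqref{weak} now gives $\ddot w=F_*\nabla_t\dot v+\Gamma_w(\dot w,\dot w)$.
\end{proof}

\begin{proof}[Proof of Theorem A.1]
We polarize and iterate, as in \cite[Lemma 2.4 and Corollary 5.2]{L2}. The expression
$$
Q_v(\xi,\eta)=\Gamma_{F(v)}(F_*\xi,F_*\eta)-F_*\Gamma_v(\xi,\eta)
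$$
is continuous in $(v,\xi,\eta)$, and symmetric and bilinear in $\xi,\eta$. By Lemma A.2, the second derivative of $F(v+t\xi)$ is $Q_{v+t\xi}(\xi,\xi)$. Let $G(s,t)=F(v+s\xi+t\eta)$. Since $2\partial_t\partial_s=(\partial_s+\partial_t)^2-\partial_s^2-\partial_t^2$, we have
$$
\partial_t\partial_sG=Q_{v+s\xi+t\eta}(\xi,\eta)
$$
as distributions in $(s,t)$. Both $\partial_sG$ and the right hand side are continuous, so the identity holds classically. Thus $F$ is $C^2$, with second differential $Q$. If $F$ is $C^k$, then $Q$ is $C^{k-1}$, and so $F$ is $C^{k+1}$. Hence $F$ is $C^\infty$, and the same argument applies to $F^{-1}$.
\end{proof}

\end{document}
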